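\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm,parskip,geometry,times}
\newcommand{\xhdr}[1]{\paragraph*{\bf #1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Simpler Proofs for Sophisticated Agents with Present Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em sophisticated} present-biased agent inflates its immediate payoff by a
factor $b>1$, and plans in the knowledge that it will keep doing so. Kleinberg,
Oren and Raghavan proved two central guarantees for such an agent in an acyclic
task graph with $n$ nodes and edge set $E$. If the edges carry costs, the agent
pays at most $b$ times the optimum. If they carry rewards, and $n>b$ and $k>2$,
then deleting at most $2|E|/k$ edges lets it collect an $n^{-k}$ fraction of the
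optimum.

We give short, self-contained proofs of both. The first becomes one telescoping
sum. For the second, which is the harder of the two, we give a different
argument that needs no auxiliary lemma and no error terms. It also proves more:
with one additional step, it shows that deleting an $\eps$ fraction of the edges
brings the agent within a factor $O(b^{2/\eps}/\eps)$ of the optimum,
independently of $n$. An exponential dependence on $1/\eps$ is necessary.
\end{abstract}

\section{Introduction}

People who expect to give in to temptation tomorrow often give in today, since
they see little to gain by waiting. Behavioral economics explains this by
combining {\em present bias}, which gives extra weight to immediate payoffs
\cite{strotz,laibson}, with {\em sophistication}, the ability to foresee one's
own biased choices \cite{or99}. The following example, of a kind studied by
O'Donoghue and Rabin \cite{or99}, shows both the difficulty and a remedy.

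\begin{quote}
{\em A 4-period example.} An agent can redeem a voucher for $8$ on Monday, $12$
on Tuesday, $18$ on Wednesday, or $27$ on Thursday. It counts a reward received
today at twice its value. On Wednesday it would redeem, since $2\cdot18>27$.
Foreseeing this, it would redeem on Tuesday, since $2\cdot12>18$, and so it
redeems on Monday, since $2\cdot8>12$. Now close the shop on Wednesday. Every
remaining early option is worth less than $27/2$, and the agent waits until
Thursday.
\end{quote}

\xhdr{The Graph-Theoretic Model}
Kleinberg and Oren \cite{ko} modeled multi-step tasks as path problems, and
Kleinberg, Oren and Raghavan \cite{kor} extended the model to sophisticated
agents. An instance is a directed acyclic graph $G=(V,E)$ on $n$ nodes, with a
start $s$, a target $t\neq s$, and non-negative edge weights. Nodes that cannot
reach $t$ are discarded, so $t$ is the only node without an outgoing edge. The
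agent evaluates an edge out of its current node as $b$ times the weight of that
edge, plus the weight of the path it would actually follow afterwards. It takes
the edge of smallest evaluation if the weights are costs, and of largest
evaluation if they are rewards.

Ties are broken by any consistent rule, such as a fixed order on the edges, so
that the agent's behavior from a node depends only on the part of the graph
reachable from that node. This convention is not needed for costs, and
Appendix~\ref{app:ties} shows how to do without it for rewards.

Two results of \cite{kor} could each be called its main theorem, and we prove
both. One is the bound of $b$ on the {\em cost ratio}
\cite[Theorem~2.1]{kor}. The other is the theorem on deleting edges as a
commitment device \cite[Theorem~4.3]{kor}. Later work has added sunk-cost bias
to the model \cite{kor17} and has studied the complexity of guiding naive,
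cost-minimizing agents by deleting edges \cite{ak,belova24,belova26}. We know of
no later simplification of either theorem, so we compare with the original
proofs.

\xhdr{Overview of Results: Costs}
The original proof of the cost bound is already short; it is an induction on the
height of a node. We keep its comparison between two edges and replace the
induction by the textbook potential argument for shortest paths. The
simplification here is modest.

\xhdr{Overview of Results: Rewards}
Our main contribution is the proof of the deletion theorem. The closing of the
shop in our example generalizes to any {\em fan}, a path whose nodes each have
an edge to $t$: delete the rewards in an interval $[T/b,T)$, and nothing below
the gap can compete with anything above it. This observation is due to
\cite{kor}, as is the idea of finding a sparsely populated interval by
averaging. In a general graph, however, small edge rewards add up and can cross
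the gap. The proof in \cite{kor} therefore widens the intervals to ratio $n^2$,
exempts an optimal path from deletion, and proves an auxiliary claim that tracks
an additive error growing along that path.

We avoid these steps by making the gap in a different quantity. We fix one
valuable edge and consider the {\em exits}, the edges at which the agent uses up
or gives up its chance to take that edge. We classify each exit by the
{\em total} that the agent would collect by taking it. Deleting some exits does
not change the totals of the others, so the argument for fans works unchanged in
every graph.

This proof replaces the factor $n^k$ by $(n-1)b^{\lfloor k\rfloor-1}$, and it
deletes about half as many edges. One more averaging step removes $n$ from the
bound altogether.

\section{Cost-Minimizing Agents and the Cost Ratio}

Let $c(u,v)$ be the cost of an edge, and let $C(u)$ be the cost that the agent
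pays starting from $u$. Thus $C(t)=0$, and for $u\ne t$ we have
$C(u)=c(u,x)+C(x)$, where $x$ is an out-neighbor of $u$ minimizing
$b\,c(u,x)+C(x)$.

\begin{theorem}[{\cite[Theorem 2.1]{kor}}]
$C(s)$ is at most $b$ times the cost of any $s$-$t$ path.
\end{theorem}

\begin{proof}
If the agent at $u$ chooses $x$, then for every edge $(u,v)$,
\[
C(u)\;\le\; b\,c(u,x)+C(x)\;\le\; b\,c(u,v)+C(v).
\]
Sum $C(u)-C(v)\le b\,c(u,v)$ over the edges of the path.
\end{proof}

As noted in \cite{kor}, the bound is tight. Given an edge $(s,t)$ of cost $1$
and a two-edge path with costs $0$ and $c<b$, the agent pays $c$.

\section{Reward-Seeking Agents and Edge Removal}

Now let $r(u,v)$ be the reward on an edge, let $R(u)$ be the reward that the
agent collects starting from $u$, and let $R^*$ be the largest reward of an
$s$-$t$ path. An edge $(u,v)$ has a {\em worth} and a {\em perceived worth},
\[
w(u,v)=r(u,v)+R(v)
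\qquad\text{and}\qquad
p(u,v)=b\,r(u,v)+R(v).
\]
We have $R(t)=0$, and for $u\neq t$, $R(u)$ is the worth of an edge out of $u$
that maximizes $p$. Since rewards are non-negative,
\begin{equation}\label{eq:sandwich}
w\;\le\;p\;\le\;b\,w .
\end{equation}
We write $R'$ for the agent's reward after edges have been deleted. In this
section, every node other than $t$ keeps an outgoing edge, so $t$ remains
reachable from every node.

\subsection{The Edge Removal Theorem}

We show that a few deletions secure a fixed fraction of the worth of any edge
we like, however far it is from $s$.

\begin{theorem}\label{thm:main}
Let $e=(x,y)$ be an edge with $x$ reachable from $s$, and let $m\ge1$ be an
integer. We can delete at most $|E|/m$ edges so that $R'(s)\ge w(e)/b^{m-1}$.
\end{theorem}

\begin{proof}
Assume $w(e)>0$, as otherwise there is nothing to prove. Let $A$ be the set of
nodes that can reach $x$, including $x$ itself; thus $s\in A$. Call an edge from
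$A$ to $V\setminus A$ an {\em exit}. By acyclicity, $e$ is an exit. A path that
leaves $A$ cannot return to it, so deleting exits changes neither $R$ outside
$A$ nor the worth of any remaining exit.

\textbf{The deletion.} The $m$ intervals $[T/b,T)$ with
$T=w(e),\,w(e)/b,\dots,w(e)/b^{m-1}$ are disjoint. Hence one of them contains
the worths of at most $|E|/m$ exits. Fix this $T$ and delete these exits. The
edge $e$ survives, since $w(e)\ge T$.

\textbf{The induction.} We show that $R'(u)\ge T$ for every $u\in A$, in reverse
topological order, with worths taken in the new graph. By induction, every edge
from $u$ into $A$ is worth at least $T$. So $u$ has an edge worth at least $T$:
either $e$, or the first edge of a path to $x$. Any edge out of $u$ worth less
than $T$ is a surviving exit, and so is worth less than $T/b$. By
\eqref{eq:sandwich}, edges of the first kind have perceived worth at least $T$,
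and edges of the second kind have perceived worth less than $T$. The agent
therefore takes an edge of the first kind, and $R'(u)\ge T$.

In particular, $R'(s)\ge T\ge w(e)/b^{m-1}$.
\end{proof}

\begin{corollary}[{\cite[Theorem 4.3]{kor}}]\label{cor:kor}
If $n>b$, then for any real $k>2$ we can delete at most $2|E|/k$ edges so that
$R'(s)\ge R^*n^{-k}$.
\end{corollary}

\begin{proof}
The heaviest edge $e$ of an optimal path has $w(e)\ge r(e)\ge R^*/(n-1)$. Apply
Theorem~\ref{thm:main} with $m=\lfloor k\rfloor\ge k/2$, and note that
$(n-1)b^{m-1}\le n^k$.
\end{proof}

This completes the proofs of the two theorems of \cite{kor}. The remaining
results are extensions.

\subsection{A Bound Independent of the Size of the Graph}

A factor of $n$ was lost only in the choice of $e$. We can avoid this loss by
first creating an edge of large worth.

\begin{theorem}\label{thm:constant}
For any integer $m\ge1$, we can delete at most $2|E|/m$ edges so that
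$R'(s)\ge R^*/(m\,b^{m-1})$.
\end{theorem}

\begin{proof}
Assume $R^*>0$. Let $s=u_0,\dots,u_\ell=t$ be an optimal path, and let $\rho_i$
be its reward from $u_0$ to $u_i$. The interval $[0,R^*]$ contains $m$ disjoint
open intervals of length $R^*/m$. For one of them, say $(\alpha,\beta)$, the
nodes $u_i$ with $\rho_i\in(\alpha,\beta)$ have at most $|E|/m$ outgoing edges
in total. Delete the edges out of these nodes, except for those of the path.

Let $i$ be the last index with $\rho_i\le\alpha$, and let $j$ be the first with
$\rho_j\ge\beta$. An agent at $u_{i+1}$ now has to follow the path to $u_j$. So
the edge $(u_i,u_{i+1})$ has worth at least $\rho_j-\rho_i\ge R^*/m$ in the new
graph, and $u_i$ is still reachable from $s$. Apply Theorem~\ref{thm:main} to
this edge in the new graph.
\end{proof}

Taking $m=\lceil2/\eps\rceil$, we can delete at most an $\eps$ fraction of the
edges and obtain
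\[
R'(s)\;\ge\;\frac{R^*}{\lceil 2/\eps\rceil\; b^{2/\eps}}.
\]
The introduction of \cite{kor} describes its guarantee as
$\Omega(n^{-\eps/2})$, while the theorem proved there gives $n^{-2/\eps}$. For
fixed $b$ and $\eps$, the bound above implies both forms asymptotically.
Appendix~\ref{app:lower} shows that an exponent of order $1/\eps$ is necessary.

\section{Conclusion}

Both guarantees come from the fact that an agent's perception of an option is
within a factor $b$ of the truth. For costs, the resulting inequalities
telescope. For rewards, a gap of ratio $b$ in the worths of the exits keeps the
agent above the gap. For fixed $b$, the worst-case ratio $R^*/R'(s)$ after the
best deletion of an $\eps$ fraction of the edges is therefore
$b^{\Theta(1/\eps)}$ as $\eps\to0$.

We leave two questions open. First, what is the right constant in the exponent?
Our bounds place it between $1/2$ and $2$. Second, can a bound independent of
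$n$ be achieved when an adversary breaks ties after seeing the deleted edges?

\appendix

\section{Arbitrary Tie-Breaking}\label{app:ties}

The proof in \cite{kor}, which uses $k$ intervals and so takes $k$ to be an
integer, produces a set of deletions that works however ties are broken. Our
argument does the same if we replace worth by a label that does not depend on
the agent.

\begin{claim}
Let $g=n+b-2$ and let $m\ge1$ be an integer. There is a set of at most $|E|/m$
edges whose deletion gives $R'(s)\ge R^*/((n-1)g^{m-1})$ under every way of
breaking ties.
\end{claim}

\begin{proof}
Assume $R^*>0$. Label each edge $f$ with the largest single edge reward on any
path of $G$ that begins with $f$. The largest label $M$ of an edge out of $s$ is
at least $R^*/(n-1)$. Choose $T\in\{M,M/g,\dots,M/g^{m-1}\}$ so that at most
$|E|/m$ edges have labels in $[T/g,T)$. Let $A$ be the set of nodes with an
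outgoing edge labeled at least $T$; thus $s\in A$. Delete the edges that have
their tail in $A$ and their label in $[T/g,T)$. Every node other than $t$ keeps
an outgoing edge.

We show that $R'(u)\ge T$ for every $u\in A$, in reverse topological order. The
node $u$ still has an edge labeled at least $T$. Every such edge has reward at
least $T$ or leads into $A$, so by induction it is worth at least $T$. Any other
surviving edge out of $u$ begins only paths with at most $n-1$ edges, each of
reward less than $T/g$. Its perceived worth is thus less than $(b+n-2)T/g=T$,
and the agent does not take it.
\end{proof}

If $n>b$, then $g<2n-2\le n^2$. For an integer $k>2$, taking
$m=\lceil k/2\rceil$ gives $(n-1)g^{m-1}\le n^{2m-1}\le n^k$. This recovers
Corollary~\ref{cor:kor} for integer $k$ with no convention on ties.

\section{A Lower Bound for Edge Removal}\label{app:lower}

We use the fan of \cite{kor}, with its rewards repeated.

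\begin{claim}
For any $1<c<b$ and any integer $K\ge1$, there are arbitrarily large graphs in
which every deletion of at most $|E|/(2K+2)$ edges that leaves an $s$-$t$ path
gives $R'(s)=R^*/c^K$.
\end{claim}

\begin{proof}
For any $q\ge1$, take a path $s=v_0,\dots,v_{qK}$ of zero-reward edges, and add
an edge $(v_i,t)$ of reward $c^{\lfloor i/q\rfloor}$ for each $0\le i\le qK$.
Then $R^*=c^K$ and $|E|=2qK+1$, so fewer than $q$ edges are deleted. Each of the
rewards $1,c,\dots,c^{K-1}$ therefore survives on some edge.

List, in order along the path, the surviving edges into $t$ that are still
reachable from $s$. The first has reward $1$, and each later one has at most $c$
times the reward of its predecessor. At the tail of the last one, the agent has
no other route to $t$. Since $b>c$, backward induction shows that it takes each
earlier one rather than wait for the next. Hence $R'(s)=1$.
\end{proof}

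\end{document}
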